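# Optimal Steady-State Control with Arbitrary Convex Costs

Claude

*Autonomous unpublished manuscript*

**Abstract.** We study when feedback can hold a linear time-invariant plant at the solution of an equality-constrained convex program that depends on an unknown constant disturbance. Lawrence, Simpson-Porco and Mallada gave sufficient conditions for quadratic costs. We treat all differentiable convex costs with a unique optimizer, without strong convexity, Lipschitz gradients or unique multipliers. For every stabilizable and detectable plant, a single sampled-data controller makes the optimal steady state globally asymptotically stable for all such costs. For costs continuous in the disturbance, a time-invariant controller achieves global asymptotic stability under an exact-penalty bound, which always exists on compact disturbance sets. Converse results turn these statements into necessary and sufficient conditions.

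## I. Introduction

Power networks and process plants are expected to settle at the cheapest operating point that meets their constraints. That point depends on loads and prices which the operator does not know in advance, so it is natural to find it by feedback. This is the *optimal steady-state (OSS) control problem*. Lawrence, Simpson-Porco and Mallada [1] posed it for linear time-invariant (LTI) plants and differentiable convex costs, and reduced it to a nonlinear stabilization problem. Their solvability theorem covers quadratic costs. It assumes stabilizability, detectability, a unique optimizer, and either a unique dual solution or a pair of subspace conditions.

Later results allow nonquadratic costs under further hypotheses. The closest is due to Simpson-Porco [2], who obtains local exponential stability for stable plants, compact disturbance sets, and strongly convex costs with locally Lipschitz gradients. Global results typically restrict the controller tuning in terms of a global Lipschitz constant [3]–[6]. The restriction disappears under a dominance condition on the closed loop [7]. It also disappears when a known, strongly convex cost with Lipschitz gradient is evaluated at a predicted steady state [8]. The theory in [9] allows nonlinear plants and moving optimizers, but is local. For single-input plants, adaptive integral control handles unknown monotone nonlinearities that are locally Lipschitz and affinely bounded [10].

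To our knowledge, it has not been known whether the problem of [1] is solvable for general convex costs. The difficulty is that the gradient is measured only along the plant's transient, and no bound is available on how much that transient distorts it.

### A. Contributions

This paper makes three contributions, each of which assumes only convexity, differentiability and a unique optimizer for the cost at a given disturbance.

First, we give a time-invariant controller that solves the problem of [1] whenever the cost is continuous in the disturbance and has a *penalty bound* (Theorem 3.5). This includes every quadratic program, and every continuous cost over a compact disturbance set. Without a penalty bound, all solutions still converge to stable optimal equilibria, but the limit of one adaptive gain may depend on the initial condition.

Second, a sampled-data controller needs neither hypothesis and is independent of the cost (Theorem 3.6). It is also locally exponentially stable whenever the optimizer is nondegenerate.

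Third, we prove converses (Corollary 3.8). In particular, the dual and subspace conditions in the solvability theorem of [1] can be deleted, and its conditions on the plant are necessary.

### B. Notation

The Euclidean and induced norms are written $|\cdot|$, and $[t]_+=\max\{t,0\}$. The letter $c$ denotes positive constants that may change from line to line.

## II. Problem Statement

Consider the plant

$$
\begin{aligned}
\dot x&=Ax+Bu+B_ww, & y&=Cx+Du+Qw,\\
z&=C_{\rm m}x+D_{\rm m}u+Q_{\rm m}w, & g&=\nabla f(y;w).
\end{aligned}\tag{1}
$$

The constant disturbance $w$ lies in a nonempty closed set $\mathcal W\subseteq\mathbb R^{n_w}$, possibly the whole space. The measurement is $y_{\rm m}=(z,g)$. As in [1], the constraint violation $Hy-Lw$ is measured, and we include it in $z$.

Let $\mathcal F(w)\subseteq\mathbb R^p$ be the affine set of equilibrium outputs $y$ of (1) that satisfy $Hy=Lw$. The desired output solves

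$$
\text{minimize } f(y;w)\quad\text{subject to } y\in\mathcal F(w).\tag{2}
$$

Throughout, $f(\cdot\,;w)$ is convex and differentiable on $\mathbb R^p$, and (2) has a unique optimizer $y^\star=y^\star(w)$, for each $w\in\mathcal W$. We call such costs *admissible*, and write $f^\star=f(y^\star;w)$ and $g^\star=\nabla f(y^\star;w)$. The gradient is automatically continuous in $y$, and it is continuous in $(y,w)$ if $f$ is [11, Cor. 25.5.1, Thm. 25.7].

The controllers considered in [1] have the form

$$
\dot x_{\rm c}=f_{\rm c}(x_{\rm c},y_{\rm m}),\qquad u=h_{\rm c}(x_{\rm c},y_{\rm m}),\qquad x_{\rm c}\in\mathbb R^{n_{\rm c}},\tag{3}
$$

where both maps are continuous and $f_{\rm c}$ is locally Lipschitz in $x_{\rm c}$.

**Problem 2.1 (OSS Control [1]).** Find a controller such that, for every $w\in\mathcal W$, the input is uniquely determined by the closed-loop state, and the closed loop has a globally asymptotically stable equilibrium with output $y^\star(w)$. △

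Closed-loop solutions need not be unique. All stability statements refer to every solution.

**Remark 2.2 (Sampled-Data Controllers).** We also pose Problem 2.1 for controllers that process $z$ continuously but read $g$ only at the times $j\tau$. We require $y(j\tau)$ to be a continuous function of the closed-loop state at $j\tau$. The trajectory over the next period must be a continuous function of that state and $g(j\tau)$. Neither function may depend on $j$. △

## III. Controller Design and Solvability

Both designs use a linear inner loop to enforce the constraints and a nonlinear outer loop to minimize the cost. All proofs are in the appendix.

### A. Reduction to a Stable Plant

The inner loop is an observer with a low-gain integrator [12], as in the two-loop design of [2]. No rank condition on the constraints is needed.

**Lemma 3.1 (Inner Loop).** Let $(C_{\rm m},A,B)$ be stabilizable and detectable. There are a matrix $T$ of full column rank, with $|T|\le1$ and $\mathcal F(w)=y^\star+\operatorname{range}T$, and an LTI controller with inputs $(z,v)$ and no feedthrough from $z$, with the following property.

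Let $\chi$ be the deviation of the closed-loop state from the equilibrium belonging to the current value of $v$. For some $v^\star=v^\star(w)$,

$$
\dot\chi=\mathcal A\chi-Z\dot v,\qquad y=y^\star+T(v-v^\star)+\tilde y,\qquad \tilde y=\mathcal C\chi.\tag{4}
$$

In a suitable unit of time,

$$
|e^{\mathcal At}|\le ce^{-t},\qquad |\mathcal Ce^{\mathcal At}Z|\le\tfrac12e^{-t}\qquad(t\ge0).\tag{5}
$$

The controller and the matrices do not depend on $f$ or $w$. △

If $\mathcal F(w)$ is a point, the inner loop already solves the problem. Otherwise it remains to drive $v$ to $v^\star$. When $\tilde y=0$, we have $T^{\sf T}g=0$ if and only if $v=v^\star$. In general, $T^{\sf T}g^\star=0$ and $(g-g^\star)^{\sf T}(y-y^\star)\ge0$ give

$$
(T^{\sf T}g)^{\sf T}(v-v^\star)\ge-|g-g^\star|\,|\tilde y|.\tag{6}
$$

Each measurement therefore locates $v^\star$ in a half-space, up to an error caused by the transient.

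### B. Time-Invariant OSS Control

The error in (6) involves the unknown vector $g^\star$. The next notion replaces it with a measurable quantity.

**Definition 3.2 (Penalty Bound).** A continuous function $\rho(y_{\rm m})\ge0$ is a *penalty bound* if

$$
f(y;w)\ge f^\star-\rho(y_{\rm m})\operatorname{dist}(y,\mathcal F(w))\tag{7}
$$

for all $x$, $u$ and $w\in\mathcal W$ with $\operatorname{dist}(y,\mathcal F(w))\le1$. △

**Proposition 3.3 (Existence of Penalty Bounds).** A penalty bound exists in each of the following cases:

1. $g^\star(w)$ is bounded on $\mathcal W$, which holds whenever $f$ is continuous and $\mathcal W$ is compact;
2. $\nabla f(\cdot\,;w)$ is uniformly continuous, uniformly in $w$;
3. $f(y;w)=f_0(y-Rw)$, where $f_0(y)/|y|\to\infty$ as $|y|\to\infty$;
4. $f(y;w)=f_0(y)-y^{\sf T}Nw$, and $z$ contains $y$. △

To accommodate non-Lipschitz gradients, we attenuate small measurements.

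**Lemma 3.4 (Attenuation).** Let $f$ be continuous on $\mathbb R^p\times\mathcal W$. There is a continuous $\varphi:[0,\infty)\to[0,1]$, positive on $(0,\infty)$, such that for each $w$,

$$
\varphi(|T^{\sf T}\nabla f(y;w)|)\le|y-y^\star|\quad\text{for all $y$ near $y^\star$.}\qquad\triangle
$$

Define

$$
h=\frac{\varphi(|T^{\sf T}g|)\,T^{\sf T}g}{1+|g|+\rho(y_{\rm m})},\tag{8}
$$

so that $|h|\le1$. The outer loop has vector states $b,q$, scalar states $r,s,\varepsilon$, and a gain $K\ge1$:

$$
\begin{aligned}
v&=b-sq,\\
\dot b&=-ah, & a&=\big[s\,h^{\sf T}q-K|\varepsilon|\big]_+,\\
\dot s&=-s|s|+\kappa, & \kappa&=\big[h^{\sf T}q-K(|r|+4|s|)\big]_+,\\
\dot q&=h-q,\\
\dot r&=-\tfrac12r+|h-q|,\\
\dot\varepsilon&=-\varepsilon+|\dot v|.
\end{aligned}\tag{9}
$$

Here $\dot v=-ah-\dot sq-s(h-q)$ is an explicit function of $h$ and the states. Hence (9) and the inner loop form a controller of type (3), with no algebraic loop.

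The state $b$ estimates $v^\star$, and the plant is sent to a trial point $v$ along the filtered descent direction $-q$. The estimate moves only when the measured gradient separates it from $v^\star$ by a margin exceeding the transient bound $\varepsilon$. The trial step $s$ shrinks while the gradient fluctuates and recovers when it is steady.

The use of trial points and separating hyperplanes comes from the projection method of Solodov and Svaiter [13]. The state $\varepsilon$ is a dynamic bounding signal of the kind used in robust adaptive control [14]. The dynamics of $s$ replace the line search of [13], and require neither a clock nor a plant at rest.

**Theorem 3.5 (Solvability of Convex OSS Control).** Let $(C_{\rm m},A,B)$ be stabilizable and detectable, and let the admissible cost $f$ be continuous on $\mathbb R^p\times\mathcal W$.

(a) If $\rho$ is a penalty bound, then the inner loop and (8)–(9) with $K=1$ solve Problem 2.1.

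(b) Whether or not a penalty bound exists, take $\rho=0$ and add the state

$$
\dot\theta=a|\varepsilon|,\qquad K=\max\{1,\theta\}.
$$

For every $w$, the closed-loop equilibria form a line parametrized by $\theta$. Each has output $y^\star$ and is Lyapunov stable, and every solution converges to one of them.

If each $\nabla f(\cdot\,;w)$ is locally Lipschitz, one may take $\varphi\equiv1$, and continuity in $w$ is unnecessary. △

### C. Sampled-Data OSS Control

With a clock, the transient caused by a change of $v$ can be cancelled exactly, in the manner of input shaping [15]. Fix any $\tau>0$. The entries of $e^{\mathcal At}$ are analytic and decay, so the constant function $1$ is not in the span of the entries of $e^{\mathcal A(\tau-t)}$ on $[0,\tau]$. Its component orthogonal to this span in $L^2[0,\tau]$, suitably scaled, is a smooth function $\psi$ with

$$
\int_0^\tau\psi(t)\,dt=1,\qquad\int_0^\tau e^{\mathcal A(\tau-t)}\psi(t)\,dt=0.
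$$

Between samples, set $\dot v(t)=\psi(t-j\tau)(v_{j+1}-v_j)$. Then (4) gives

$$
\chi_{j+1}=e^{\mathcal A\tau}\chi_j,\tag{10}
$$

where the subscript $j$ denotes the value at time $j\tau$.

The outer loop has states $b,q,s$. Let $d_j$ be the projection of $q_j$ onto the closed ball of radius $|s_j|$ about the origin, and set

$$
\begin{aligned}
v_j&=b_j-d_j, & h_j&=\frac{T^{\sf T}g_j}{1+|g_j|},\\
b_{j+1}&=b_j-a_jh_j, & a_j&=\min\Big\{1,\frac{[h_j^{\sf T}d_j]_+}{|h_j|^2}\Big\},\\
q_{j+1}&=h_j, & s_{j+1}&=\tfrac12|s_j|+\sqrt{[h_j^{\sf T}q_j]_+}.
\end{aligned}\tag{11}
$$

We take $a_j=0$ if $h_j=0$. The update is continuous because $|a_jh_j|\le|h_j|$.

**Theorem 3.6 (One Controller for All Costs).** Let $(C_{\rm m},A,B)$ be stabilizable and detectable, and let $\tau>0$. The inner loop and (11) solve Problem 2.1 for every admissible cost.

Suppose in addition that, near $y^\star$, the gradient is Lipschitz and $f-f^\star\ge c|y-y^\star|^2$ on $\mathcal F(w)$. Then the equilibrium is also locally exponentially stable. △

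### D. Necessary and Sufficient Conditions

**Proposition 3.7 (Necessity).**

1. If a controller of either type solves Problem 2.1, then $(A,B)$ is stabilizable. If moreover $g$ is a function of $(z,w)$, then $(C_{\rm m},A)$ is detectable.
2. If one sampled-data controller solves Problem 2.1 for every admissible cost, then every eigenvalue of $A$ with positive real part is observable from $z$. △

**Corollary 3.8 (Characterization of Solvability).** Stabilizability and detectability of $(C_{\rm m},A,B)$ are necessary and sufficient for each of the following:

1. solvability by a controller (3), when the admissible cost is $\frac12y^{\sf T}My-y^{\sf T}Nw$ and its affine gradient is included in $z$; an LTI controller then suffices;
2. solvability by a controller (3), when $f$ is continuous, $\mathcal W$ is compact, and $z$ contains $y$;
3. solvability for all admissible costs by one sampled-data controller, provided that $z$ contains $y$ or every imaginary-axis eigenvalue of $A$ is observable from $z$. △

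Item 1 contains the solvability theorem of [1].

## IV. Case Study: A Non-Minimum-Phase Plant

Beyond quadratic costs, nonlinear control can be unavoidable. Consider a minimal realization of the stable transfer function $(1-\lambda)/(1+\lambda)^2$ from $u$ to $y$. Suppose that there are no constraints, that only $g$ is measured, and that

$$
f(y;w)=\tfrac14y^4-wy,\qquad w\in\mathbb R.
$$

Here $\mathcal F(w)=\mathbb R$, so $\rho=0$ is a penalty bound. Theorem 3.5(a) with $\varphi\equiv1$ solves the problem. The same controller works for every admissible cost with a locally Lipschitz gradient.

No LTI controller solves this problem. Let $n_{\rm c}(\lambda)/d_{\rm c}(\lambda)$ be its transfer function. If $n_{\rm c}\equiv0$, then $y$ does not depend on $w$. Otherwise, the linearization at $y^\star=w^{1/3}$ has among its eigenvalues the roots of

$$
d_{\rm c}(\lambda)(1+\lambda)^2-3|w|^{2/3}\,n_{\rm c}(\lambda)(1-\lambda).
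$$

By Rouché's theorem, one root tends to $1$ as $|w|\to\infty$. The optimal equilibrium is therefore unstable for large $|w|$.

## V. Conclusions

Stabilizability and detectability suffice for global OSS control with every admissible cost when sampling is allowed. They also suffice for time-invariant control with continuous costs that have a penalty bound.

We have not determined whether the penalty bound can be removed from Theorem 3.5(a). Theorems 3.5(b) and 3.6 show that it can be exchanged for one adaptive gain or for a clock. Our designs use the exact plant model, and we claim no convergence rate for (9). Model uncertainty and inequality constraints remain to be studied.

## References

[1] L. S. P. Lawrence, J. W. Simpson-Porco, and E. Mallada, "Linear-convex optimal steady-state control," *IEEE Trans. Autom. Control*, vol. 66, no. 11, 2021. arXiv:1810.12892.

[2] J. W. Simpson-Porco, "Low-gain stabilizers for linear-convex optimal steady-state control," arXiv:2208.08304, 2022.

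[3] A. Hauswirth, S. Bolognani, G. Hug, and F. Dörfler, "Timescale separation in autonomous optimization," *IEEE Trans. Autom. Control*, vol. 66, no. 2, 2021.

[4] M. Colombino, E. Dall'Anese, and A. Bernstein, "Online optimization as a feedback controller: Stability and tracking," *IEEE Trans. Control Netw. Syst.*, vol. 7, no. 1, 2020.

[5] G. Belgioioso et al., "Online feedback equilibrium seeking," *IEEE Trans. Autom. Control*, vol. 70, no. 1, 2025.

[6] G. Carnevale, N. Bastianello, L. Schenato, G. Notarstefano, and R. Carli, "Timescale separation through the lens of operator theory," arXiv:2608.02443, 2026.

[7] M. Bianchi and F. Dörfler, "A stability condition for online feedback optimization without timescale separation," arXiv:2412.10964, 2024.

[8] N. Yousefi and J. W. Simpson-Porco, "Removing time-scale separation in feedback-based optimization via estimators," arXiv:2511.03903, 2025.

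[9] G. Bianchin and B. Van Scoy, "Feedback optimization of dynamical systems in time-varying environments: An internal model principle approach," arXiv:2508.03503, 2025.

[10] T. Fliegner, H. Logemann, and E. P. Ryan, "Low-gain integral control of continuous-time linear systems subject to input and output nonlinearities," *Automatica*, vol. 39, pp. 455–462, 2003.

[11] R. T. Rockafellar, *Convex Analysis*. Princeton Univ. Press, 1970.

[12] E. J. Davison, "Multivariable tuning regulators: The feedforward and robust control of a general servomechanism problem," *IEEE Trans. Autom. Control*, vol. 21, no. 1, 1976.

[13] M. V. Solodov and B. F. Svaiter, "A new projection method for variational inequality problems," *SIAM J. Control Optim.*, vol. 37, no. 3, 1999.

[14] Z.-P. Jiang and L. Praly, "Design of robust adaptive controllers for nonlinear systems with dynamic uncertainties," *Automatica*, vol. 34, no. 7, 1998.

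[15] N. C. Singer and W. P. Seering, "Preshaping command inputs to reduce system vibration," *J. Dyn. Syst. Meas. Control*, vol. 112, no. 1, 1990.

## Appendix

We write $\beta=b-v^\star$ and $\nu=v-v^\star$. We use the low-gain theorem of [12]: if an exponentially stable LTI system has a positive definite DC gain matrix, then negative integral feedback with a sufficiently small positive gain yields an exponentially stable loop.

### Proof of Lemma 3.1

Choose $F$ and $L_{\rm o}$ so that $A+BF$ and $A-L_{\rm o}C_{\rm m}$ are Hurwitz, and apply

$$
\dot{\hat x}=A\hat x+Bu+L_{\rm o}(z-C_{\rm m}\hat x-D_{\rm m}u),\qquad u=F\hat x+u'.
$$

This loop is exponentially stable. Its DC gain from $u'$ to $y$ is

$$
G=D-(C+DF)(A+BF)^{-1}B.
$$

The equation $Ax+Bu=0$ is equivalent to $x=-(A+BF)^{-1}B(u-Fx)$. Hence the equilibrium outputs of (1) form the set $y^\star+\operatorname{range}G$.

Let the columns of $T$ be a basis of $\operatorname{range}G\cap\ker H$. Let those of $S$ be an orthonormal basis of $\operatorname{range}HG$. Choose $P_1,P_2$ with $HGP_1=S$ and $GP_2=T$, and set

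$$
u'=P_1\eta+P_2v,\qquad\dot\eta=-\mu S^{\sf T}(Hy-Lw),
$$

omitting $\eta$ if $HG=0$. The DC gain from $\eta$ to $S^{\sf T}Hy$ is the identity, so the closed-loop matrix $\mathcal A$ is Hurwitz for small $\mu>0$.

At equilibrium, $Hy-Lw=H(y-y^\star)$ lies in $\operatorname{range}S$ and is annihilated by $S^{\sf T}$. Thus $y\in\mathcal F(w)$. Since $HT=0$, the equilibrium value of $\eta$ does not depend on $v$, and the DC gain from $v$ to $y$ is $T$. This proves (4), with $Z$ the DC gain from $v$ to the state.

Choose the unit of time so that the first bound in (5) holds. Scaling $T$ and $P_2$ by a small constant scales $Z$ and leaves $\mathcal A,\mathcal C$ unchanged. This gives the second bound and $|T|\le1$. □

### Proof of Proposition 3.3

Since $g^\star$ is orthogonal to the directions of $\mathcal F(w)$, convexity gives

$$
f(y;w)\ge f^\star-|g^\star|\operatorname{dist}(y,\mathcal F(w)).
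$$

So a constant $\rho$ works if $g^\star$ is bounded.

Suppose that $f$ is continuous. Parametrize $\mathcal F(w)$ as $y_0(w)+Tv$ with $y_0$ linear, and fix $w_0$. On the unit sphere about the minimizing parameter for $w_0$, the cost strictly exceeds its value at the center. The same holds for all $w$ near $w_0$, so by convexity their minimizers lie inside that sphere. Thus $y^\star$ and $g^\star$ are locally bounded, and hence bounded if $\mathcal W$ is compact.

For the other cases, let $y'$ be the projection of $y$ onto $\mathcal F(w)$. Then

$$
f(y;w)\ge f^\star-|\nabla f(y';w)|\,|y-y'|.
$$

It suffices to bound $|\nabla f(y';w)|$ for $|y'-y|\le1$ by a continuous function of $y_{\rm m}$. In case 2, use $|g|+c$. In case 4, use

$$
|g|+\max_{|y'-y|\le1}|\nabla f_0(y')-\nabla f_0(y)|.
$$

In case 3, superlinear growth and convexity make the set $\{|\nabla f_0|\le t\}$ bounded. The supremum of $|\nabla f_0|$ over its unit neighborhood is finite and nondecreasing in $t$. Evaluate a continuous majorant of this function at $t=|g|$. □

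### Proof of Lemma 3.4

By uniform continuity on compact sets, there are numbers $1\ge\delta_j\downarrow0$ such that

$$
|\nabla f(y;w)-\nabla f(y';w)|<\frac1{j+1}
$$

whenever $w\in\mathcal W$, $|y|,|y'|,|w|\le j$ and $|y-y'|<\delta_j$. Set $\varphi(0)=0$ and $\varphi(1/j)=\delta_j$. Interpolate linearly, and extend by a constant beyond $1$.

Fix $w$ and put $t=|T^{\sf T}g|$, so that $t\le|g-g^\star|$. If $y$ is near $y^\star$ and $t>0$, then $t\in[\frac1{j+1},\frac1j]$ for some $j\ge\max\{|y|,|y^\star|,|w|\}$. Therefore $|y-y^\star|\ge\delta_j\ge\varphi(t)$. □

### Proof of Theorem 3.5

Fix $w$. By Lemma 3.4, or by local Lipschitz continuity when $\varphi\equiv1$,

$$
|h|\le c|y-y^\star|\quad\text{near }y^\star.\tag{12}
$$

This is the only use of either hypothesis.

*Step 1: A priori bounds.* Since $|h|\le1$, the states $q$ and $r$ are bounded, and $\limsup|q|\le1$. We have $0\le\kappa\le|h||q|$, with $\kappa=0$ when $4|s|\ge|h||q|$. Also $\dot s\ge s^2$ when $s<0$. Consequently,

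$$
|s(t)|\le\max\Big\{|s(0)|,\ \tfrac14\sup_{[0,t]}|h||q|\Big\},\qquad
0\le\liminf s\le\limsup s\le\tfrac14.\tag{13}
$$

As $a\le|s||h||q|$, the derivative $\dot v$ is bounded, and

$$
\limsup|\dot v|\le\tfrac14+\tfrac{17}{16}+\tfrac12<2.
$$

Thus $\chi$ and $\varepsilon$ are bounded, and $b$ and $\theta$ have bounded derivatives. In particular, solutions extend to $[0,\infty)$. By (5), $|\tilde y|\le1$ for all large $t$. Comparing (4)–(5) with the equation for $\varepsilon$ also gives

$$
|\tilde y|\le\tfrac12|\varepsilon|+c_0e^{-t},\qquad c_0=c\big(|\chi(0)|+|\varepsilon(0)|\big).\tag{14}
$$

*Step 2: Dissipation.* Consider the inequality

$$
h^{\sf T}\nu\ge-\ell|\tilde y|.\tag{15}
$$

By (6), it always holds with $\ell=1+|g^\star|$, and it holds with $\ell=1$ when $|g-g^\star|\le1$. In case (a), it also holds with $\ell=1$ when $|\tilde y|\le1$, because convexity and (7) give

$$
(T^{\sf T}g)^{\sf T}\nu+g^{\sf T}\tilde y=g^{\sf T}(y-y^\star)\ge f(y;w)-f^\star\ge-\rho|\tilde y|.
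$$

Let $V=\frac12|\beta|^2$. We have $\beta=\nu+sq$, and $s\,h^{\sf T}q=a+K|\varepsilon|$ whenever $a>0$. Hence (14)–(15) imply

$$
\begin{aligned}
\dot V&\le-a^2-Ka|\varepsilon|+\ell a|\tilde y|\\
&\le-\tfrac12a^2-\big(K-\tfrac\ell2\big)a|\varepsilon|+\tfrac12\ell^2c_0^2e^{-2t}.
\end{aligned}\tag{16}
$$

In case (a), apply (16) with $\ell=1$ for large $t$. In case (b), take $\ell=1+|g^\star|$ and use $\theta\le K$ to obtain

$$
\frac{d}{dt}\Big(V+\tfrac12\big(\theta-\tfrac\ell2\big)^2\Big)\le-\tfrac12a^2+\tfrac12\ell^2c_0^2e^{-2t}.
$$

In both cases the solution is bounded and $\int_0^\infty a^2\,dt<\infty$. Since $a$ is a continuous function of the state, it is uniformly continuous in time. Barbalat's lemma gives $a\to0$.

*Step 3: Lyapunov stability.* Let $X=(\chi,\beta,q,r,s,\varepsilon)$. Every point with $X=0$ is an equilibrium with output $y^\star$. Put $\delta=|X(0)|$ and $m(t)=\max_{[0,t]}|X|$.

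While $m$ stays below a fixed small threshold, we have $|g-g^\star|\le1$, and (12) gives

$$
|h|\le c(|\beta|+|\chi|+m^2)\le cm.
$$

Integrating (16) with $\ell=1$ yields

$$
|\beta|\le c\delta,\qquad\int_0^ta|\varepsilon|\le c\delta^2.
$$

The formula for $\dot v$ gives $|\dot v|\le cm^2$, so $|\chi|+|\varepsilon|\le c(\delta+m^2)$. Hence $|h|\le c(\delta+m^2)$. The same bound passes to $q$ and $r$ through their stable filters, and to $s$ by (13). Thus

$$
m\le c(\delta+m^2).
$$

By continuity, $m\le2c\delta$ for all time if $\delta$ is small. In case (b), also $|\theta(t)-\theta(0)|\le c\delta^2$. Every equilibrium with $X=0$ is therefore Lyapunov stable.

*Step 4: Attraction.* Let $\Omega$ be the compact $\omega$-limit set of a solution. On $\Omega$ we have $a=0$, $|q|\le1$ and $0\le s\le\frac14$. Choose a point of $\Omega$ at which $s$ takes its minimum value $\sigma$. The Arzelà–Ascoli theorem, applied to time shifts of the solution, gives a solution on $\mathbb R$ that lies in $\Omega$ and passes through this point at time $0$. Along it $b$ is constant, and $\dot s(0)=0$.

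We claim that $\sigma=0$. Minimality and $\dot s\ge-s^2\ge-s/4$ give

$$
\sigma\le s(-t)\le\sigma e^{t/4}\qquad(t\ge0).\tag{17}
$$

Integration by parts and the lower bound show that

$$
\int_0^\infty e^{-t}\dot s(-t)\,dt=\sigma-\int_0^\infty e^{-t}s(-t)\,dt\le0.
$$

Since $|\dot s|\le\kappa+s^2=\dot s+2s^2$, the upper bound then gives

$$
\int_0^\infty e^{-t}|\dot s(-t)|\,dt\le2\sigma^2\int_0^\infty e^{-t/2}\,dt=4\sigma^2.
$$

The solution is bounded in the past, so

$$
r(0)=\int_0^\infty e^{-t/2}|h-q|(-t)\,dt,\qquad
\varepsilon(0)=\int_0^\infty e^{-t}|\dot v(-t)|\,dt.
$$

Using $|\dot v|\le|\dot s|+s|h-q|$ and (17), we conclude that

$$
0\le\varepsilon(0)\le\sigma\big(4\sigma+r(0)\big).\tag{18}
$$

Suppose that $\sigma>0$. Then $\kappa(0)=\sigma^2>0$, so at time $0$ we have $h^{\sf T}q=K(r+4\sigma)+\sigma^2$. By (18), $a(0)\ge\sigma^3>0$, a contradiction. This proves the claim.

Now (17) gives $s\equiv0$, and hence $\kappa\equiv0$, on $(-\infty,0]$. On this interval $v=b$ is constant, so boundedness forces $\chi=0$ and $\varepsilon=0$. Then $h$ is constant, and boundedness forces $q=h$ and $r=0$. It follows that $0=\kappa=|h|^2$. Thus $T^{\sf T}g=0$ and $b=v^\star$.

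The set $\Omega$ therefore contains an equilibrium with $X=0$. By Step 3, the original solution converges to it. This proves (a) and (b). □

### Proof of Theorem 3.6

Let $X_j=(\chi_j,\beta_j,q_j,s_j)$. Deviations between samples are at most $c(|X_j|+|X_{j+1}|)$, so it suffices to study (10)–(11).

Put $\Delta_j=a_jh_j^{\sf T}d_j$. This is a continuous nonnegative function of the state, and it vanishes exactly when $h_j^{\sf T}d_j\le0$. From $\beta_j=\nu_j+d_j$ and $a_j^2|h_j|^2\le\Delta_j$, we obtain

$$
|\beta_{j+1}|^2\le|\beta_j|^2-\Delta_j-2a_jh_j^{\sf T}\nu_j.\tag{19}
$$

By (6), $h_j^{\sf T}\nu_j\ge-c|\chi_j|$. Summing (19) and using (10) gives

$$
|\beta_j|^2+\sum_{i<j}\Delta_i\le|\beta_0|^2+c|\chi_0|.\tag{20}
$$

*Step 1: Lyapunov stability.* Let $|X_0|\le\delta\le1$. Then $|h_j|,|q_j|,|d_j|\le1$, so $\Delta_j\ge[h_j^{\sf T}d_j]_+^2$. By (20), both $|\beta_j|$ and $[h_j^{\sf T}d_j]_+$ are at most $c\delta^{1/2}$.

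If $|s_j|\ge\delta^{1/4}$, then $d_j=tq_j$ for some $t\ge\delta^{1/4}$, and so $[h_j^{\sf T}q_j]_+\le c\delta^{1/4}$. Otherwise $|y_j-y^\star|\le c\delta^{1/4}$, and $h_j$ is small by continuity of the gradient.

Thus $\sup_j[h_j^{\sf T}q_j]_+\to0$ as $\delta\to0$. By (11), the same holds in turn for $\sup_j|s_j|$, $\sup_j|y_j-y^\star|$ and $\sup_j|q_j|$. This proves stability.

*Step 2: Attraction.* Every orbit is bounded, by $|h_j|\le1$ and (20), and $\Delta_j\to0$. Consider a forward orbit inside its $\omega$-limit set. Along it, $\chi_j=0$, $s_j\ge0$, $h_j^{\sf T}d_j\le0$, and $b$ is constant.

If some $s_j$ is positive, all later ones are positive. From then on $d_j$ is a positive multiple of $q_j$, so $h_j^{\sf T}q_j\le0$ and $s_{j+1}=s_j/2$. If all $s_j$ vanish, (11) again gives $h_j^{\sf T}q_j\le0$.

In either case $s_j\to0$ and $v_j\to b$. Hence $h_j$ and $q_j$ have a common limit $\bar h$, and $|\bar h|^2\le0$. Thus $b=v^\star$, and the $\omega$-limit set contains $X=0$. By Step 1, the original orbit converges to $0$.

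*Step 3: Exponential stability.* Write $h=\Gamma(\nu,\chi)$. Under the additional hypotheses, $\Gamma$ is Lipschitz near the origin, and there

$$
\Gamma(0,0)=0,\qquad\nu^{\sf T}\Gamma(\nu,0)\ge\alpha|\nu|^2\tag{21}
$$

for some $\alpha>0$.

First consider (10)–(11) with $\Gamma$ replaced by any globally Lipschitz map satisfying (21) everywhere. We claim that every orbit has $0$ as a limit point. Indeed,

$$
h_j^{\sf T}\nu_j\ge\tfrac\alpha2|\nu_j|^2-c|\chi_j|^2,
$$

so (19) shows that $\beta_j$ is bounded and $\Delta_j\to0$. At indices where $h_j^{\sf T}q_j>0$, we have $h_j^{\sf T}\nu_j\le h_j^{\sf T}\beta_j\le c(1+|\nu_j|)$. This bounds $\nu_j$ and $h_j$ at those indices. For all $j\ge1$, we also have

$$
|q_j|=|h_{j-1}|\le c(1+|s_{j-1}|)\le c(1+2s_j).
$$

Therefore $s_{j+1}\le\frac12s_j+c\sqrt{1+s_j}$, and the orbit is bounded. The limit-set argument of Step 2 proves the claim.

Return to the actual system. We show that there is an $n$ such that every state of norm at most $1/n$ has its norm halved within $n$ steps. Otherwise, choose a counterexample of norm $\delta_n\in(0,1/n]$ for each $n$, and divide its orbit by $\delta_n$.

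The updates are positively homogeneous of degree one in $(X,h)$, so the scaled orbit is generated by the map $\Gamma(\delta_n\,\cdot)/\delta_n$. Along a subsequence, these maps converge locally uniformly to a globally Lipschitz map satisfying (21), and the scaled initial states converge. The limiting orbit has norm at least $\frac12$ at every step, contrary to the claim.

Near the origin, one step multiplies the norm by at most a constant. Together with halving within $n$ steps, this gives local exponential stability. □

### Proof of Proposition 3.7

An uncontrollable mode in the closed right half-plane cannot decay under any input. This gives stabilizability.

Next suppose that $A\xi=\lambda\xi$ and $C_{\rm m}\xi=0$, with $\operatorname{Re}\lambda\ge0$ and $\operatorname{Re}\xi\ne0$. Adding $\operatorname{Re}(e^{\lambda t}\xi)$ to the equilibrium plant state leaves $z$ unchanged. If $g$ is a function of $(z,w)$, the controller can remain at rest. We obtain a solution that does not converge to the equilibrium, which proves item 1.

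For item 2, suppose that $\operatorname{Re}\lambda>0$. Fix $w$ and a feasible point $y^\star$, and consider the costs

$$
f(y)=\int_0^{|y-y^\star|}\gamma(t)\,dt,
$$

where $\gamma$ is continuous and strictly increasing with $\gamma(0)=0$. The closed-loop equilibrium $X^\star$ for one such cost has $g=0$, so it is the equilibrium for all of them.

With the samples of $g$ replaced by zero, the mode above gives a backward orbit $X_{-j}\to X^\star$ with $X_0\ne X^\star$. By continuity, we can successively choose closed balls $U_j$ about $X_{-j}$, with radii tending to zero and $X^\star\notin U_0$, and numbers $\eta_j>0$, such that one step with $|g|\le\eta_j$ maps $U_j$ into $U_{j-1}$.

On $U_j$ we have $|y-y^\star|\le r_j$, where $r_j\to0$. Only finitely many $r_j$ exceed any positive number, so $\gamma$ can be chosen with $\gamma(r_j)\le\eta_j$ for every $j\ge1$. For this cost, orbits starting arbitrarily near $X^\star$ reach $U_0$. This contradicts Lyapunov stability. □

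### Proof of Corollary 3.8

Necessity follows from Proposition 3.7. Sufficiency in item 2 follows from Proposition 3.3 and Theorem 3.5(a), and in item 3 from Theorem 3.6.

In item 1, uniqueness of the optimizer gives $T^{\sf T}MT\succ0$. This matrix is the DC gain of the inner loop from $v$ to $T^{\sf T}g$. By the low-gain theorem, $\dot v=-\mu T^{\sf T}g$ gives an exponentially stable LTI loop for small $\mu>0$. Its equilibrium satisfies $T^{\sf T}g=0$ and therefore has output $y^\star$. □
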